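\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ef}{\mathbb{F}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A Characterization of the Strongly Regular Graphs\\ Defined by Level Sets of $p$-ary Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, $n\ge2$, and let $f:\ef_{p^n}\to\ef_p$ be an arbitrary bent function. For any non-empty proper subset $I$ of $\ef_p$, we prove that $f^{-1}(I)\setminus\{0\}$ is a regular partial difference set if and only if $n$ is even, $f$ is weakly regular and the set is invariant under $\ef_p^*$. This removes the homogeneity hypothesis from the construction of Chee, Tan and Zhang and from its converse by Hyun and Lee, and determines all parameters that occur. We also prove the conjecture of Chee, Tan and Zhang that their graphs from the Helleseth--Kholosha binomials are not affine polar graphs, and we find the automorphism groups when $p$ is large compared with $n$.
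\end{abstract}

\section{Introduction}

Bent functions in odd characteristic go back to Kumar, Scholtz and Welch \cite{ksw}. Let $p$ be an odd prime, $V=\ef_{p^n}$ and $\zeta_p=e^{2\pi i/p}$, and let $\tr$ be the absolute trace. A function $f:V\to\ef_p$ is \emph{bent} if its Walsh transform
$$\mathcal W_f(b)=\sum_{x\in V}\zeta_p^{f(x)+\tr(bx)}$$
has absolute value $p^{n/2}$ for all $b\in V$. It is \emph{weakly regular} if, in addition, all quotients $\mathcal W_f(b)/\mathcal W_f(0)$ are powers of $\zeta_p$. We call $f$ an \emph{$l$-form} if $f(tx)=t^lf(x)$ for all $t\in\ef_p^*$ and $x\in V$. For $I\subset\ef_p$ put
$$D_I=\{x\in V\setminus\{0\}: f(x)\in I\},$$
and let $\cS$ and $\cN$ be the sets of non-zero squares and of non-squares in $\ef_p$.

Tan, Pott and Feng \cite{tpf} obtained strongly regular graphs from the sets $D_I$ for $p=3$. Chee, Tan and Zhang \cite{ctz} proved for every odd $p$ that $D_{\{0\}}$, $D_\cS$, $D_\cN$ and $D_{\cS\cup\{0\}}$ are partial difference sets, provided that $n$ is even and $f$ is a weakly regular $l$-form with $f(0)=0$ and $\gcd(l-1,p-1)=1$; see also \cite{fwxy}. The gcd condition was later found to be redundant \cite{hll}. Hyun and Lee \cite{hl} gave a converse. For a bent $l$-form satisfying the remaining conditions, with $l\ne p-1$ if $p>3$, weak regularity is equivalent to $D_I$ being a partial difference set, where $I$ is $\{0\}$ or the group of $l$-th powers. The constructions have been extended to unions of cosets and to vectorial dual-bent functions \cite{cm,wf}. For functions with values in $\ef_p$, the hypotheses of these extensions again force an $l$-form \cite{wf}. Non-weakly regular functions are known to give association schemes once their level sets are cut into smaller pieces \cite{wwf,pelen}.

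In this paper we decide when $D_I$ is a regular partial difference set for every bent function $f$, every $I$ and every $n\ge2$ (Theorem~\ref{main}). No homogeneity of $f$ is needed, and $I$ need not have any multiplicative structure. In particular, non-weakly regular functions and odd dimensions never give such a set. It also follows that, for $n\ge4$, the three families of negative Latin square parameters in \cite{ctz} are the only ones possible, up to complements.

We then consider the two conjectures at the end of \cite{ctz}, which concern the binomial bent functions of \cite{hk}. The first says that the resulting graphs are not affine polar graphs. We prove it in all cases (Theorem~\ref{new}). The second says that $p^{n+1}$ does not divide the order of their automorphism groups. It is false when $p\mid n$, and we prove it for $p>(4n+4)^2$ by determining the group (Theorem~\ref{aut}).

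Section 2 collects the known results that we use. Section 3 contains the characterization and its consequences. The conjectures are treated in Section 4.

\section{Preliminaries}

We write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false, and $\eta$ for the quadratic character of $\ef_p$. For $D\subset V$ put $\chi_b(D)=\sum_{x\in D}\zeta_p^{\tr(bx)}$. We call $D$ \emph{invariant} if $tD=D$ for all $t\in\ef_p^*$.

Let $v=p^n$. A $d$-subset $D$ of $V$ with $0\notin D=-D$ is a \emph{regular $(v,d,\lambda,\mu)$ partial difference set} (PDS) if, in the group ring of $(V,+)$,
\begin{equation}\label{pds}
D^2=(d-\mu)+(\lambda-\mu)D+\mu V .
\end{equation}
Equivalently, the Cayley graph $\mathrm{Cay}(V,D)$ is a strongly regular graph (SRG) with these parameters. We admit the \emph{trivial} PDSs $\emptyset$ and $V\setminus\{0\}$. The complement of a regular PDS in $V\setminus\{0\}$ is again one.

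\begin{result}[\cite{bvm,ma}]\label{eig}
Let $D$ be a non-trivial regular PDS. The values $\chi_b(D)$, $b\ne0$, are the two roots $\theta_1\ge0>\theta_2$ of $X^2-(\lambda-\mu)X-(d-\mu)$, and $(d-\theta_1)(d-\theta_2)=\mu v$. These roots are integers unless $d=(v-1)/2$ and $v$ is not a square.
\end{result}

For $n=2k$, the parameters
\begin{equation}\label{para}
\bigl(p^{2k},\ r(p^k-\epsilon),\ \epsilon p^k+r^2-3\epsilon r,\ r^2-\epsilon r\bigr)
\end{equation}
are of \emph{Latin square type} if $\epsilon=1$ and of \emph{negative Latin square type} if $\epsilon=-1$. The corresponding roots are $\epsilon(p^k-r)$ and $-\epsilon r$. Taking the complement replaces $r$ by $p^k+\epsilon-r$. A non-trivial PDS of both types has $d=(v-1)/2$.

A symmetric association scheme is \emph{amorphic} if every fusion of its classes is an association scheme.

\begin{result}[\cite{dam}]\label{dam}
A decomposition of a complete graph into SRGs, all of Latin square type or all of negative Latin square type, is an amorphic association scheme.
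\end{result}

Let $f$ be bent. By \cite{ksw}, $\mathcal W_f(b)$ is a power of $\zeta_p$ times $\pm p^k$ if $n=2k$, and times $\pm p^j\sum_i\eta(i)\zeta_p^i$ if $n=2j+1$. Comparing coefficients gives the following familiar form of this fact.

\begin{result}\label{count}
Let $f$ be bent and $N_b(i)=|\{x\in V:f(x)+\tr(bx)=i\}|$. There are functions $\epsilon:V\to\{\pm1\}$ and $f^*:V\to\ef_p$ such that
$$N_b(i)-p^{n-1}=\begin{cases}\epsilon(b)\,p^{k-1}\bigl(p[i=f^*(b)]-1\bigr),&n=2k,\\ \epsilon(b)\,p^{j}\,\eta(i-f^*(b)),&n=2j+1.\end{cases}$$
The function $f$ is weakly regular if and only if $\epsilon$ is constant.
\end{result}

In that case we call $\epsilon$ the \emph{sign} of $f$. The last two results are used only in Section 4. The first follows from the O'Nan--Scott theorem \cite{lps} and Guralnick's list of subgroups of prime power index \cite{gur}, so it depends on the classification of finite simple groups.

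\begin{result}\label{groups}
$(1)$ A primitive permutation group of degree $p^n$, with $n$ even, has a regular elementary abelian normal subgroup, or is $2$-transitive, or preserves a Hamming graph of valency $l(p^{n/l}-1)$ for some divisor $l\ge2$ of $n$.

$(2)$ If a non-abelian finite simple group has a Hall $p'$-subgroup, with $p$ odd, then its Sylow $p$-subgroups are cyclic.
\end{result}

\begin{result}[\cite{hk}]\label{hk}
Let $q=p^e$ and $n=4e$. Then $f(x)=\tr(x^2+x^{q^3+q^2-q+1})$ is a weakly regular bent function on $\ef_{p^n}$ of sign $-1$.
\end{result}

\section{The characterization}

In this section $n\ge 2$, the function $f:V\to\ef_p$ is bent, and $I\subset\ef_p$ has $s$ elements, where $1\le s\le p-1$. Define
$$\psi(x)=[f(x)\in I]-\frac sp,\qquad \widehat\psi(b)=\sum_{x\in V}\psi(x)\zeta_p^{\tr(bx)},\qquad E(b)=\sum_{i\in I}N_b(i)-sp^{n-1}.$$
For $b\neq0$ we have $\widehat\psi(b)=\chi_b(f^{-1}(I))$. If $n=2k$, Result~\ref{count} gives
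\begin{equation}\label{E}
E(b)=\epsilon(b)p^k\psi^*(b),\qquad\text{where }\ \psi^*(b)=[f^*(b)\in I]-\frac sp .
\end{equation}
We first relate the character values to $E$.

\begin{lemma}\label{avg}
If $D_I$ is invariant, then for all $b\in V$,
$$\widehat\psi(b)=\frac1{p-1}\sum_{t\in\ef_p^*}E(tb).$$
\end{lemma}

\begin{proof}
Clearly $\widehat\psi(0)=E(0)$. Let $b\ne0$, and let $m$ be the number of $x$ with $f(x)\in I$ and $\tr(bx)=0$. By orthogonality,
$$\sum_{t\in\ef_p}\widehat\psi(tb)=pm-sp^{n-1}.$$
Next count the pairs $(t,x)\in\ef_p\times V$ with $f(x)+t\,\tr(bx)\in I$. The elements $x$ with $\tr(bx)=0$ give $pm$ pairs in all, and every other $x$ gives $s$ pairs. Hence
$$\sum_{t\in\ef_p}E(tb)=pm+s(p^n-p^{n-1})-sp^n=pm-sp^{n-1}.$$
So the two sums agree, and so do their terms with $t=0$. Since $D_I$ is invariant, $\widehat\psi(tb)=\widehat\psi(b)$ for $t\ne0$, and the lemma follows.
\end{proof}

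The next lemma describes what strong regularity forces.

\begin{lemma}\label{cong}
Suppose that $f(0)\notin I$ and that $D=D_I$ is a regular PDS. Then $D$ is invariant, $n=2k$ is even, and $\chi_b(D)\equiv|D|\pmod{p^k}$ for all $b\in V$.
\end{lemma}

\begin{proof}
Put $d=|D|$ and $j=\lfloor(n-1)/2\rfloor$. By Result~\ref{count}, every $E(b)$ is divisible by $p^j$ and every level set of $f$ is non-empty. If $n\ge3$, the size of each level set is a multiple of $p$ and exceeds $p^j$. Both $D$ and $V\setminus D$ are unions of level sets. So $D$ can be trivial only if $n=2$ and $D=V\setminus\{0\}$, and then the lemma is clear. In all other cases
\begin{equation}\label{big}
v-d>p^j .
\end{equation}

If $v$ is not a square, then $n\ge3$ and $p\mid d$, so $d\ne(v-1)/2$. Thus $\theta_1,\theta_2$ are integers by Result~\ref{eig}. The automorphism $\zeta_p\mapsto\zeta_p^t$ now gives $\chi_b(tD)=\chi_b(D)$ for all $b\in V$ and $t\in\ef_p^*$. Hence $D$ is invariant, and Lemma~\ref{avg} shows that $p^j$ divides $\theta_1$ and $\theta_2$.

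Let $\delta=\theta_1-\theta_2$ and $B=\{b\ne0:\chi_b(D)=\theta_1\}$. For $x\ne0$, Fourier inversion gives
$$p^n[x\in D]=d-\theta_2+\delta\,\chi_{-x}(B).$$
Since $\chi_{-x}(B)$ is an algebraic integer, taking $x\notin D$ gives $\delta\mid d-\theta_2$, and taking $x\in D$ then gives $\delta\mid p^n$. So $\delta$ is a power of $p$, and $\chi_b(D)\equiv d\pmod\delta$ for all $b$.

If $\delta=p^j$, then $\theta_1=0$ and $\theta_2=-p^j$. By Result~\ref{eig} this yields $\mu=d$ and $v=d+p^j$, contrary to (\ref{big}). Therefore $p^{j+1}\mid\delta$.

If $n$ were odd, Result~\ref{count} would give $|E(b)|\le p^j(p-1)/2$ for all $b$. By Lemma~\ref{avg} we would have $\delta\le(p-1)p^j$, which is impossible. Hence $n=2k$ and $j+1=k$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge2$, let $f:\ef_{p^n}\to\ef_p$ be bent, and let $I$ be a non-empty proper subset of $\ef_p$. The following are equivalent.
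\begin{itemize}
\item[$(1)$] $D_I$ is a regular PDS.
\item[$(2)$] $n=2k$ is even, $f$ is weakly regular, and $D_I$ is invariant.
\end{itemize}
If these hold, then $D_I$ has the parameters $(\ref{para})$, where $\epsilon$ is the sign of $f$ and
$$r=|I|\,p^{k-1}+\epsilon\,[f(0)\in I].$$
\end{theorem}

\begin{proof}
All assertions are compatible with replacing $I$ by its complement. So we may assume that $f(0)\notin I$, and then $D=D_I=f^{-1}(I)$.

$(1)\Rightarrow(2)$. By Lemma~\ref{cong}, only weak regularity remains to be proved. Equation (\ref{E}) gives $E(b)\equiv-sp^{k-1}\epsilon(b)\pmod{p^k}$. For $b\ne0$, Lemmas~\ref{avg} and~\ref{cong} give
$$\sum_{t\in\ef_p^*}E(tb)=(p-1)\chi_b(D)\equiv(p-1)|D|\equiv(p-1)E(0)\pmod{p^k}.$$
Since $p\nmid s$, it follows that
$$\sum_{t\in\ef_p^*}\bigl(\epsilon(0)-\epsilon(tb)\bigr)\equiv0\pmod p.$$
The left side equals $2u\epsilon(0)$, where $u\le p-1$ is the number of $t$ with $\epsilon(tb)\ne\epsilon(0)$. Hence $u=0$, and so $\epsilon(b)=\epsilon(0)$.

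$(2)\Rightarrow(1)$. By (\ref{E}),
$$|D|=sp^{k-1}(p^k-\epsilon)+\epsilon p^k[f^*(0)\in I].$$
The first term on the right is even. So is $|D|$, because $0\notin D=-D$. Therefore $f^*(0)\notin I$, and
$$|D|=r(p^k-\epsilon),\qquad \sum_x\psi(x)=-\epsilon r,\qquad\text{with } r=sp^{k-1}.$$
For $x\ne0$, the function $b\mapsto f(x)+\tr(bx)$ takes all values equally often. Hence only $x=0$ contributes to $\sum_bE(b)$, and this sum is $-sp^{n-1}$. By (\ref{E}), $\sum_b\psi^*(b)=-\epsilon r$.

Thus $\psi$ and $\psi^*$ have the same sum. Both take only the values $1-s/p$ and $-s/p$, so they also have the same sum of squares. Parseval's identity now gives
\begin{equation}\label{norm}
\sum_b|\widehat\psi(b)|^2=p^n\sum_x\psi(x)^2=p^n\sum_b\psi^*(b)^2=\sum_bE(b)^2 .
\end{equation}
By Lemma~\ref{avg}, $\widehat\psi$ is the orthogonal projection of $E$ onto the space of $\ef_p^*$-invariant functions on $V$. By (\ref{norm}) it has the same norm as $E$, so $\widehat\psi=E$. This means that for $b\ne0$,
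$$\chi_b(D)=\begin{cases}\epsilon(p^k-r),&f^*(b)\in I,\\ -\epsilon r,&f^*(b)\notin I.\end{cases}$$
With the parameters (\ref{para}), the two sides of (\ref{pds}) therefore agree under every character, and so they are equal.
\end{proof}

\begin{remark}
If $f$ is an $l$-form and $t^lI=I$ for all $t\in\ef_p^*$, then $D_I$ is invariant. So Theorem~\ref{main} contains \cite[Theorems 1--3]{ctz} and the equivalence of \cite{hl} quoted above. It also explains the failure, observed by computer in \cite{ctz}, of the construction for one non-weakly regular function. No such criterion holds for all vectorial bent functions, because every symmetric subset of $\ef_{p^n}$ is a preimage under the planar function $x^2$.
\end{remark}

Next we list the parameters that occur. Divisibility by $p-1$ is used in a similar way for bent partitions in \cite{wwfll}.

\begin{corollary}\label{nl}
Let $n=2k\ge4$. The parameters of the regular PDSs $D_I$, over all bent $f$ and all non-empty proper $I$, are exactly those in $(\ref{para})$ with
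\begin{itemize}
\item[$(1)$] $\epsilon=1$ and $r=sp^{k-1}$ or $r=sp^{k-1}+1$, where $1\le s\le p-1$; or
\item[$(2)$] $\epsilon=-1$ and $r\in\bigl\{p^{k-1}-1,\ \frac{p-1}2p^{k-1},\ \frac{p+1}2p^{k-1}-1,\ (p-1)p^{k-1}\bigr\}$.
\end{itemize}
Only those in $(2)$ are of negative Latin square type.
\end{corollary}

\begin{proof}
Let $\epsilon=-1$ and $f(0)\notin I$. As $D_I$ is invariant, $p-1$ divides $|D_I|=sp^{k-1}(p^k+1)$, and hence $2s$. So $s=(p-1)/2$ or $s=p-1$. Together with the complements, this gives (2). An elliptic quadratic form realizes all four values.

The partial spread function $\tr(xy^{p^k-2})$ on $\ef_{p^k}^2$ is weakly regular of sign $1$ and is constant on the orbits of $\ef_p^*$. So it realizes all of (1). Finally, $|D_I|\equiv0$ or $-1\pmod p$, so $|D_I|\ne(v-1)/2$ and $D_I$ is not of both types.
\end{proof}

The following variant of the generalized Maiorana--McFarland construction \cite{cmp} shows that Theorem~\ref{main} applies to more functions than $l$-forms. The freedom to use an ingredient of a different kind on $z=0$ is also exploited in \cite{pelen}. We use the dot product in place of the trace form, which affects neither bentness nor the sign.

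\begin{proposition}\label{ex}
Let $k\ge2$, let $g_0,g_1:\ef_p^{2k-2}\to\ef_p$ be weakly regular bent functions of the same sign $\epsilon$, and let $\sigma$ be any permutation of $\ef_p$. On $\ef_p^{2k-2}\times\ef_p\times\ef_p$ define
$$f(x,y,z)=\begin{cases}g_0(x),&z=0,\\ \sigma\bigl(g_1(x/z)+y/z\bigr),&z\ne0.\end{cases}$$
Then $f$ is weakly regular bent of sign $\epsilon$, and $D_I$ is a regular PDS whenever $g_0^{-1}(I)$ is invariant.
\end{proposition}

\begin{proof}
The terms with $z=0$ contribute $p[b=0]\mathcal W_{g_0}(a)$ to $\mathcal W_f(a,b,c)$. In the other terms substitute $x=zw$ and $y=z(u-g_1(w))$. Since $\sum_u\zeta_p^{\sigma(u)}=0$, they contribute
$$\sum_{w,u}\zeta_p^{\sigma(u)}\sum_{z\in\ef_p}\zeta_p^{z(a\cdot w+bu-bg_1(w)+c)} .$$
This is $0$ if $b=0$. If $b\ne0$, then by Result~\ref{count} for $g_1$ it equals
$$p\sum_w\zeta_p^{\sigma(g_1(w)-a\cdot w/b-c/b)}=\epsilon p^k\zeta_p^{\sigma(g_1^*(-a/b)-c/b)} .$$
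So $f$ is weakly regular of sign $\epsilon$. Off the hyperplane $z=0$ it is constant on the orbits of $\ef_p^*$, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
Let $p\ge5$, let $g_0$ be a non-degenerate quadratic form of either type, and let $I$ be $\{0\}$, $\cS$ or $\cN$. Then $f$ is homogeneous of degree $2$ on $z=0$ and of degree $0$ elsewhere, so it is not an $l$-form for any $l$. We do not claim that the resulting graphs cannot also be obtained from other functions.
\end{remark}

Finally, we characterize the amorphic schemes, extending \cite[Theorem 4]{ctz}.

\begin{theorem}\label{scheme}
Let $f$ be bent, $n\ge2$, and let $I_1,\dots,I_c$ be a partition of $\ef_p$ with $c\ge2$ and all $D_{I_i}$ non-empty. The relations $x-y\in D_{I_i}$ are the classes of a symmetric amorphic association scheme if and only if $n$ is even, $f$ is weakly regular and every $D_{I_i}$ is invariant. If the sign is then $-1$, we have $c\le3$, and $c=3$ only if the parts are $\{f(0)\}$ and two sets of size $(p-1)/2$.
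\end{theorem}

\begin{proof}
Each class of a symmetric amorphic scheme is an SRG, so the equivalence follows from Theorem~\ref{main} and Result~\ref{dam}. For sign $-1$, every part not containing $f(0)$ has size $(p-1)/2$ or $p-1$, as in the proof of Corollary~\ref{nl}.
\end{proof}

\section{Newness}

From now on $q=p^e$, $n=4e$, $h=(p-1)/2$, and $f$ is the function of Result~\ref{hk}. Put $\Gamma_I=\mathrm{Cay}(V,D_I)$. For a non-degenerate quadratic form $R:V\to\ef_p$, the \emph{affine polar graphs} of $R$ are
$$\Pi_0(R)=\mathrm{Cay}(V,R^{-1}(0)\setminus\{0\}),\qquad \Pi_\cS(R)=\mathrm{Cay}(V,R^{-1}(\cS))$$
and their complements. In \cite{ctz}, $\Gamma_\cS$ was shown by computer to be new for $q=5,7,9$.

The exponent $q^3+q^2-q+1$ is $2$ modulo $q^2-1$. So $f(\tau x)=\tau^2f(x)$ whenever $\tau^2\in\ef_p$, and taking $\tau^2\in\cN$ gives $\Gamma_\cS\cong\Gamma_\cN$. Write $x_i=x^{q^i}$, with indices modulo $4$. Then $f=\sum_{i=0}^{e-1}F^{p^i}$, where $F:V\to\ef_q$ is given by $F(0)=0$ and, for $x\neq0$,
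\begin{equation}\label{F}
F=\sum_ix_i^2+x_0x_1x_2x_3\sum_ix_i^{-2}=\frac{(x_0x_1+x_2x_3)(x_0x_2+x_1x_3)(x_0x_3+x_1x_2)}{x_0x_1x_2x_3}.
\end{equation}
Consequently
\begin{equation}\label{Fa}
F^a=\sum_{\alpha,\beta,\gamma=0}^a\binom a\alpha\binom a\beta\binom a\gamma
x_0^{\alpha+\beta+\gamma-a}\,x_1^{a+\alpha-\beta-\gamma}\,x_2^{a-\alpha+\beta-\gamma}\,x_3^{a-\alpha-\beta+\gamma}.
\end{equation}
In each term the four exponents lie in $[-a,2a]$ and add up to $2a$, and any two of them have a non-negative sum.

We first reduce graph isomorphism to linear equivalence. The last step of the proof uses the description of abelian regular affine groups in \cite{cds}.

\begin{lemma}\label{lin}
Let $\Pi$ be $\Pi_0(R)$ or $\Pi_\cS(R)$. The translation group $T$ is the only abelian regular subgroup of $G=\Aut(\Pi)$. Hence every isomorphism $\mathrm{Cay}(V,D)\to\Pi$ that fixes $0$ is linear.
\end{lemma}

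\begin{proof}
Write $n=2k$, so that $k\ge2$. The group $G$ contains $T\rtimes O(R)$, which is primitive because $O(R)$ is irreducible. By Witt's theorem, each orbit of $O(R)$ on non-zero vectors has at least $(p^k+1)(p^{k-1}-1)>2(p^k-1)$ elements. The Hamming graphs in Result~\ref{groups} have valency at most $2(p^k-1)$, and $G$ is not $2$-transitive. So $G$ has a regular elementary abelian normal subgroup $T'$. The $p$-group $T$ centralizes a non-identity element of $T'$ and is self-centralizing, so $T\cap T'\ne1$. Irreducibility gives $T=T'$. Thus $G$ consists of affine maps.

We claim that their linear parts preserve the zeros of $R$. This is clear for $\Pi_0(R)$. A two-dimensional subspace contains $(p\pm1)/2$ projective points with $R\in\cS$ if it is non-degenerate, and $0$ or $p$ such points otherwise. So linear automorphisms of $\Pi_\cS(R)$ preserve degeneracy. The union of the degenerate two-dimensional subspaces through $x\ne0$ is $x^\perp$ if $R(x)=0$. Otherwise it is $\langle x\rangle+\{y\in x^\perp:R(y)=0\}$, which is not a subspace, since $x^\perp$ contains a hyperbolic plane. This proves the claim. A non-degenerate isotropic form is determined by its zeros up to a scalar. Hence the linear parts are similarities, and those of $p$-power order are isometries.

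Now take an abelian regular subgroup of $G$, and write its element sending $0$ to $a$ as $x\mapsto a+x+L_ax$. Commutativity gives $L_ax=L_xa$, so $L_a$ is linear in $a$. Both $1+L_a$ and $1-L_a=1+L_{-a}$ are isometries. Therefore $B(L_ax,x)=0$, where $B$ is the polar form of $R$. The trilinear form $B(L_ax,y)$ is thus symmetric in $a,x$ and alternating in $x,y$. As $p$ is odd, it vanishes, and all $L_a$ are zero.

An isomorphism as in the statement conjugates $T$ to an abelian regular subgroup of $G$. So it normalizes $T$ and is linear.
\end{proof}

\begin{theorem}\label{new}
For every odd prime power $q=p^e$, neither $\Gamma_\cS$ nor $\Gamma_\cN$ is isomorphic to a graph $\Pi_\cS(R)$, and $\Gamma_{\cS\cup\{0\}}$ is not isomorphic to the complement of one. The graph $\Gamma_{\{0\}}$ is isomorphic to a graph $\Pi_0(R)$ if and only if $e=1$.
\end{theorem}

\begin{proof}
It suffices to treat $\Gamma_\cS$ and $\Gamma_{\{0\}}$. By Lemma~\ref{lin}, an isomorphism would give a non-degenerate quadratic form $R$ such that, respectively,
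\begin{equation}\label{iso}
f^{p-1}+f^h=R^{p-1}+R^h\qquad\text{or}\qquad f^{p-1}=R^{p-1}
\end{equation}
as functions on $V$. The right sides have algebraic degree at most $2(p-1)$. Recall that the algebraic degree of $\sum_{u<p^n}c_ux^u$ is the largest base $p$ digit sum of an exponent $u$ with $c_u\ne0$.

\emph{Case $e\ge2$.} By the multinomial theorem, each left side in (\ref{iso}) is a linear combination of powers $F^a$ with $1\le a\le q-1$, in which $F^{p-1}$ has coefficient $1$. Every exponent of $x$ in $F^a$ is congruent to $2a$ modulo $2(q-1)$, which divides $q^4-1$. So different powers $F^a$ have no monomial in common.

Take $a=p-1$. Two exponent vectors in (\ref{Fa}) differ by at most $3(p-1)<q-1$ in each coordinate, so distinct terms give distinct exponents of $x$ modulo $q^4-1$. The term with $\alpha=\beta=\gamma=0$ therefore survives. Its exponent is
$$(q-a)+(a-1)q+aq^2+aq^3,$$
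with digit sum $(e+2)(p-1)>2(p-1)$. Hence neither equation in (\ref{iso}) holds.

\emph{Case $e=1$.} Now $f=F$. For $x\ne0$, the order of $x_2x_3/(x_0x_1)=x^{(p^2-1)(p+1)}$ divides the odd number $(p^2+1)/2$. So $x_0x_1+x_2x_3\ne0$, and the same holds for its $p$-th power $x_0x_3+x_1x_2$. By (\ref{F}), $f$ has the same zeros as the non-degenerate form $Q=x_0x_2+x_1x_3$. Thus $\Gamma_{\{0\}}=\Pi_0(Q)$ and $f^{p-1}=Q^{p-1}$.

It remains to refute the first equation in (\ref{iso}). Every function $\phi:V\to\ef_p$ is a unique polynomial over $\ef_{p^4}$ in $x_0,\dots,x_3$ with all exponents at most $p-1$. The reduction $x_i^p=x_{i+1}$ lowers the total degree. Let $C(\phi)$ be the coefficient of $x_0^{p-1}$ in the part of total degree $2(p-1)$. It is a form in $x_1,x_2,x_3$.

Write $R=A_0x_0^2+A_1x_0+A_2$, where $A_i$ is a form of degree $i$ in $x_1,x_2,x_3$. Since $\binom{p-1}{2j}\binom{2j}j\equiv(-4)^j\binom hj\pmod p$, we have
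$$C(R^{p-1}+R^h)=C(R^{p-1})=(A_1^2-4A_0A_2)^h .$$
If $A_0\ne0$, the ternary form $A_1^2-4A_0A_2$ is non-degenerate, hence irreducible. If $A_0=0$, it is a non-zero square. In both cases $x_2$ divides $C(R^{p-1}+R^h)$ to an even power, possibly zero.

The same formula gives $C(f^{p-1})=C(Q^{p-1})=x_2^{p-1}$. Now take $a=h$ in (\ref{Fa}). A term with no negative exponent is reduced and has degree $p-1$. If the exponent of $x_i$ is negative, then the other three lie in $[1,p-2]$, and multiplying by $x_i^p/x_{i+1}=1$ gives a reduced monomial of degree $2(p-1)$. This monomial contains $x_0^{p-1}$ exactly when $i=0$ and $\alpha+\beta+\gamma=h-1$. Therefore
$$C(f^{p-1}+f^h)=x_2^{p-1}+x_2x_3\sum_{\alpha+\beta+\gamma=h-1}\binom h\alpha\binom h\beta\binom h\gamma x_1^{2\alpha}x_2^{2\beta}x_3^{2\gamma}.$$
This form is divisible by $x_2$ and contains the term $h\,x_1^{p-3}x_2x_3$. So $x_2$ divides it exactly once, a contradiction.
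\end{proof}

For large $p$ we can find the whole automorphism group.

\begin{theorem}\label{aut}
If $p>(4n+4)^2$, then
$$\Aut(\Gamma_\cS)=\{x\mapsto cx^{p^j}+a:\ c\in\ef_p^*,\ 0\le j<n,\ a\in V\}.$$
In particular, the groups of $\Gamma_\cS$ and $\Gamma_{\cS\cup\{0\}}$ have order $n(p-1)p^n$, which is not divisible by $p^{n+1}$.
\end{theorem}

\begin{proof}
The listed maps are clearly automorphisms. We prove the converse in three steps.

\emph{Step 1: a form that defines $D_\cS$.} Use the coordinates $y_j=x^{p^j}$, with $j$ modulo $n$. By (\ref{F}), on non-zero vectors $f$ agrees with the Laurent polynomial
$$\tilde f=\sum_j\bigl(y_j^2+y_{j+e}\,y_{j+2e}\,y_{j+3e}/y_j\bigr).$$
Put $M=\prod_jy_j$ and $P=M^2\tilde f$. Then $P$ is a form of degree $2n+2$ on $V$, defined over $\ef_p$. Since $M$ is the norm to $\ef_p$, we have $D_\cS=\{x:P(x)\in\cS\}$.

Each $y_j$ divides $P$ exactly once. There is no other linear factor over $\overline{\ef}_p$. Indeed, on any other hyperplane some $y_j$ is not proportional to any other coordinate, and then the restriction of $\tilde f$ still has a pole along $y_j=0$.

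Moreover, $P$ is square-free. For $e=1$ this follows from (\ref{F}). For $e\ge2$, a repeated factor would divide the numerators of $\partial\tilde f/\partial y_0$ and $\partial\tilde f/\partial y_1$, which are non-zero and involve disjoint sets of variables.

\emph{Step 2: linear automorphisms.} Let $g\in GL(V)$ preserve $D_\cS$. The form $H=P\cdot(P\circ g)$ has degree $m=4n+4$ and takes no value in $\cN$ on $V$. Write $H=H_0H_1^2$ over $\ef_p$, with $H_0$ square-free, and suppose that $H_0$ is not constant. As $p>m$, there is $b\in V$ with $H(b)\ne0$. The discriminant of $H_0(a+tb)$ with respect to $t$ is a non-zero polynomial in $a$ of degree less than $m^2<p$, so it is non-zero for some $a\in V$. Then $H(a+tb)$ is not a constant times a square, and Weil's bound \cite[Theorem 5.41]{ln} gives
$$p-m\le\sum_{t\in\ef_p}\eta(H(a+tb))\le(m-1)\sqrt p .$$
This is false for $p>m^2$. So $H_0$ is constant, and since $P$ is square-free, $P\circ g$ is a scalar multiple of $P$.

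Hence $g$ permutes the linear factors of $P$ up to scalars, which means that $g(x)=cx^{p^j}$ for some $c\in\ef_{p^n}^*$. After composing with a field automorphism we may assume that $j=0$. Then $\tilde f\circ g=\kappa\tilde f$ with $\kappa\in\ef_p^*$, and $\kappa\in\cS$ because $g$ preserves $D_\cS$. The coefficient of $y_0^2$ gives $c^2=\kappa$, so $c\in\ef_p^*$.

\emph{Step 3: the translation group $T$ is normal in $G=\Aut(\Gamma_\cS)$.} By Step 2, $|N_G(T):T|=n(p-1)$ is prime to $p$. So $T$ is a Sylow $p$-subgroup of $G$, and a vertex stabilizer is a Hall $p'$-subgroup. Also $O_{p'}(G)=1$, since the orbits of a normal subgroup have $p$-power length. If $G$ has no component, then $O_p(G)\le T$ contains its own centralizer, and so $T=O_p(G)$ is normal.

Suppose that $L$ is a component. As $L$ is subnormal, it has a Hall $p'$-subgroup, and $U=T\cap L\ne1$ is a Sylow $p$-subgroup of $L$. The centre of $L$ lies in $O_p(G)$, hence in $U$. Since $U$ is abelian and $L$ is perfect, transfer shows that this centre is trivial. By Result~\ref{groups}, $|U|=p$. The group $T$ centralizes $U$, so it normalizes $L$.

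Burnside's transfer theorem gives $N_L(U)\ne C_L(U)$, and the Frattini argument gives $N_{LT}(U)=C_{LT}(U)N_L(T)$. So some $g\in N_L(T)$ acts non-trivially on $T$, and $[T,g]\le T\cap L=U$. Its linear part is therefore non-trivial and fixes a hyperplane pointwise. But a non-identity map $x\mapsto cx^{p^j}$ has at most $p^{n/2}$ fixed points. This contradiction completes the proof.
\end{proof}

\begin{remark}
(1) The maps in Theorem~\ref{aut} are automorphisms for every $q$; the translations and field automorphisms were already noted in \cite{ctz}. So $p^{n+1}$ divides $|\Aut(\Gamma_\cS)|$ whenever $p\mid e$, and the second conjecture of \cite{ctz} needs the assumption $p\nmid e$. The orders computed there for $q=5,7,9$ all equal $n(p-1)p^n$.

(2) Two questions are not settled here. We have not determined $\Aut(\Gamma_\cS)$ for $p\le(4n+4)^2$. Also, for sign $-1$ the proof of Corollary~\ref{nl} determines the size of $I$, but we do not know whether a set $I$ of size $(p-1)/2$ for which $D_I$ is a regular PDS must be a translate of $\cS$ or $\cN$.
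\end{remark}

\end{document}
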